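# Thermal $\mathcal N=4$ SYM theory as a 2D Coulomb gas without commuting matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the complex eigenvalue distribution of the Polyakov-Maldacena loop built from the homogeneous modes of large $N$ $\mathcal N=4$ Yang-Mills theory on $S^3$. The result holds at leading order in weak coupling, at every temperature where perturbation theory applies. Earlier treatments took $A_0$ and the scalars to commute, which is false in the thermal state. Without this assumption the eigenvalues still repel with exactly the Coulomb law on a cylinder, and they fill a region of constant density. We obtain this region explicitly as it changes from a band, through a pinch at deconfinement, into an ellipse.

## 1 Introduction

### 1.1 Known results on the eigenvalues of the thermal loop

At small 't Hooft coupling $\lambda$, the theory on a sphere of radius $R$ and at temperature $T=1/\beta$ reduces to a matrix model for the Polyakov loop $U$ [1, 2]. The eigenvalue density $\rho(\theta)$ of $U$ is uniform below $T_H=1/[R\log(7+4\sqrt3)]$. Above $T_H$ it is continuous and gapped, and for $TR\gg1$ it tends to a semicircle.

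The loop that couples to the dual string also contains a scalar,
$$W=P\exp\oint(iA_0+\Phi)\,d\tau ,\tag{1}$$
and its eigenvalues are complex. Hartnoll and Kumar [3] studied them by taking the homogeneous modes of $A_0$ and one scalar to be simultaneously diagonal. They obtained a Coulomb gas forming a band for $TR\ll1$ and an ellipse for $TR\gg1$, and left the transition region open. Gürsoy, Hartnoll, Hollowood and Kumar [4] included all six scalars. Their commuting saddle has lower action and a different shape: an $S^5$ fibred over the support of $\rho$.

Aharony and Hartnoll [5] then pointed out that commuting saddles do not dominate at weak coupling. The matrices fluctuate as nearly independent Gaussians, and have no joint eigenvalue distribution.

### 1.2 The role of non-commuting fields

The eigenvalues of $W$ exist whether or not the fields commute. Two questions therefore remain:

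- What is their distribution in the actual thermal state, and is it a Coulomb gas?
- How does it pass through the deconfinement transition?

In this letter we answer both. Write the eigenvalues as $e^{\zeta_p}$, with $\zeta=x+iy$ and $y\sim y+2\pi$. The coordinate of [3] is $z=\zeta/2$. Define
$$M^2=\frac1{R^2}+2\lambda T^2,\qquad t=\frac{\beta\lambda}{2\pi^2R^3M^2},\qquad t_A=\frac1{8\pi^2(TR)^3}.\tag{2}$$
Take $N\to\infty$ and then $\lambda\to0$. The temperature may depend on $\lambda$ in any way with $\lambda TR\to0$. We show that the eigenvalues fill the following region uniformly:
$$|x|\le2\pi t\,\rho(y),\qquad \text{density }\ \frac1{4\pi t},\qquad\text{if }\lambda T^2R^2\to0,\tag{3}$$
$$\frac{x^2}{t^2}+\frac{y^2}{t_A^2}\le\frac4{t+t_A},\qquad\text{density }\ \frac1{4\pi}\Big(\frac1t+\frac1{t_A}\Big),\qquad\text{if }TR\to\infty.\tag{4}$$
The two ranges overlap and together cover all perturbative temperatures. Convergence is weak convergence, with $y$ and $x$ measured in units of the length and width of the region,
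$$\ell=\min\{1,(TR)^{-3/2}\},\qquad w=t/\ell .$$

Several of our tools come from random matrix theory. Triangularisation goes back to Ginibre [6]. It was applied to a Gaussian matrix plus an anti-Hermitian one in [7], and to $\mathcal N=4$ Wilson loop matrix models in [8]. Complex Wilson loops were modelled by products of independent matrices in [9].

The closest mathematical results are those of Hall and Ho [10]. They computed the regulated spectrum (Brown measure) for static noise and for white noise, in both cases free from the remaining matrix. Our equations reduce to theirs when the kernel $D$ below is constant. Convergence of actual eigenvalues for Brownian motion on $GL(N,\mathbb C)$ is proved in [11]. The thermal scalar differs from these models because it has a finite correlation time and its covariance depends on $U$. We control both effects uniformly in temperature, and we show that the actual eigenvalues follow the regulated spectrum at weak coupling.

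## 2 The two dimensional Coulomb gas

### 2.1 The weak coupling measure

As in [3, 4], $W$ is built from the modes that are constant on $S^3$ in Coulomb gauge. We use $U(N)$, which is equivalent to $SU(N)$ at large $N$. Set $s=\tau/\beta$ and $X=\beta\Phi$, and choose the gauge $\beta A_0=\alpha=\mathrm{diag}(\theta_p)$.

At leading order the $\theta_p$ have the density $\rho$ of [1, 2]. Given $\alpha$, the full matrix $X(s)$ is Gaussian, with action
$$S=\frac N{2t}\oint ds\ \mathrm{tr}\Big[X^2+\frac{(\nabla X)^2}{m^2}\Big],\qquad\nabla X=X'-i[\alpha,X],\qquad m=\beta M.\tag{5}$$
The normalisation and the thermal mass in $M$ are those of [3]. At high temperature this is the Gaussian description of [5], and $\rho$ is the semicircle of variance $t_A$. These are our only physical inputs. The other five scalars decouple from $W$ at this order.

Our small parameter is
$$\epsilon=\frac t{2m}\coth\frac m2=\frac{\lambda\coth(\beta M/2)}{4\pi^2(MR)^3}.$$
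It is $O(\sqrt\lambda)$ at all temperatures. Extend $\rho$ periodically to the real line. Since $\sum_n[(\omega+2\pi n)^2+m^2]^{-1}\le\coth(m/2)/2m$,
$$t\int\frac{\rho(\omega')\,d\omega'}{(\omega-\omega')^2+m^2}\le\epsilon\quad\text{for all }\omega.\tag{6}$$
The same sum shows that each entry of $X(s)$ has variance at most $\gamma^2/N$, where $\gamma=m\sqrt\epsilon$. Hence $\sup_s\|X(s)\|=O(\gamma)$ with probability tending to one. Finally, $\ell\le\min(m,1)$ gives
$$m\epsilon=O(w).\tag{7}$$

### 2.2 Triangular gauge and short distance repulsion

The loop is the monodromy of $\psi'=\mathcal A\psi$, with $\mathcal A=i\alpha+X$. Order its eigenvectors, transport them around the circle, and orthonormalise them. This gives a periodic unitary frame $V(s)$, defined up to diagonal phases, in which
$$\mathcal A^V=V^\dagger\mathcal AV-V^\dagger V'$$
is upper triangular. In this frame $\zeta_p=\oint\mathcal A^V_{pp}$.

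The vanishing of the lower triangle fixes the off-diagonal part of $V^\dagger XV$ in terms of $V$ and $\alpha$. The diagonal entries $d_p(s)$ remain free, and $x_p=\oint d_p$. So $(V,d_p)$ are coordinates on the space of $X$, covering it $N!$ times.

To find the Jacobian, let $\delta V=V\xi$. Preserving triangularity requires
$$(V^\dagger\delta X\,V)_{\rm lower}=\big(\xi'-[\mathcal A^V,\xi]\big)_{\rm lower}.$$
Only the lower triangle of $\xi$ contributes on the right. The resulting complex linear operator is itself triangular, with diagonal blocks $\partial_s-\mathcal A^V_{qq}+\mathcal A^V_{pp}$ for $q>p$. With a symmetric cutoff on Matsubara frequencies, each block has determinant proportional to $\sinh(\zeta_{pq}/2)$, where $\zeta_{pq}=\zeta_p-\zeta_q$. Therefore
$$\mathcal DX\,e^{-S}\ \propto\ \mathcal DV\prod_p\mathcal Dd_p\ \prod_{p<q}\Big|2\sinh\frac{\zeta_{pq}}2\Big|^2e^{-S}.\tag{8}$$
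This is the Coulomb repulsion on the cylinder. It holds at finite $N$, for any $\alpha$, and for non-commuting fields.

Now shift $x_1\to x_1+\delta$, holding all other coordinates fixed. This sends $X\to X+\delta\,\Pi$, where $\Pi(s)$ projects on the first column of $V$. Write $\langle O\rangle=\mathrm{tr}\,\Pi O$ and $c_k=\langle(X-\langle X\rangle)^k\rangle$. The transport equation gives $\nabla\Pi=\{X,\Pi\}-2\langle X\rangle\Pi$, from which
$$\mathrm{tr}(\nabla\Pi)^2=2c_2,\qquad\mathrm{tr}(\nabla X\,\nabla\Pi)=c_2'-2c_3 .$$
The change in the action is thus exactly
$$\Delta S=\frac N{2t}\big[(x_1+\delta)^2-x_1^2\big]+\frac N{tm^2}\oint(\delta^2c_2-2\delta\,c_3).\tag{9}$$
Since $c_k=O(\gamma^k)$, equation (7) shows that for $\delta=O(w)$ the last term is $N\,O(\sqrt\epsilon)\,w^2/t$. Every eigenvalue therefore moves in the potential $x^2/2t$, up to a relative correction $O(\sqrt\epsilon)$ on the scale $w$.

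We can check the choice of cutoff. Another choice could multiply (8) by $\exp[c\sum_{p<q}(x_p-x_q)]$, with $c$ a pure number. The mean force on $x_1$ must vanish. Averaged over orderings, the harmonic and Coulomb forces vanish by themselves, and the $c_3$ force vanishes as $t\to0$. Hence $c=0$.

### 2.3 Planar equations for the electric field

The operator $L=-\partial_s+\mathcal A$ on periodic vectors has spectrum $\zeta_p+2\pi i\mathbb Z$. Put $H=L-\zeta$. Up to a constant, $N^{-1}\log|\det H|$ is the Coulomb potential
$$F_N(\zeta)=\frac1N\sum_p\log\Big|2\sinh\frac{\zeta-\zeta_p}2\Big| ,$$
and the eigenvalue density is $\Delta F_N/2\pi$. Following [12], introduce a regulator $\eta>0$:
$$F_{N,\eta}=F_N+\frac1{2N}\mathrm{Tr}\log\big[1+\eta^2(H^\dagger H)^{-1}\big].\tag{10}$$
Let $F_\eta$ be its large $N$ limit, and let $F_*=\lim_{\eta\to0}F_\eta$. We first compute $F_*$. In section 2.6 we show that it describes the actual eigenvalues.

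In the Fourier basis $L=i\omega+X$, with $\omega=\theta_p+2\pi n$. By (5), $X$ connects $\omega$ to $\omega'$ with variance $tD(\omega-\omega')/N$, where
$$D(\omega)=\frac{m^2}{\omega^2+m^2}.$$
Derivatives of (10) are traces of the resolvent $[(X-x)\sigma_1-(\omega-y)\sigma_2-i\eta]^{-1}$, where $\sigma_i$ are Pauli matrices. This is the resolvent of a Hermitian Gaussian operator. It is self-averaging, and its large $N$ limit is the sum of rainbow diagrams [13].

Write this limit as $(iu-b\sigma_1-a\sigma_2)/Q$, with $Q=a^2+b^2+u^2$ and $u>0$. Define
$$d\nu=\frac{\rho\,d\omega}Q,\qquad(Kf)(\omega)=t\int D(\omega-\omega')f(\omega')\,d\nu(\omega').$$
The rainbow equations are
$$a=\omega-y+Ka,\qquad b=x-Kb,\qquad u=\eta+Ku,\tag{11}$$
and
$$\partial_xF_\eta=\int b\,d\nu,\qquad\partial_\eta F_\eta=\int u\,d\nu .$$
For $\eta>0$ the functions $a-\omega$, $b$ and $u$ are bounded, and $\nu$ is finite. Norms below are in $L^2(\nu)$. The symbol $\simeq$ means equality up to a factor $1+O(\sqrt\epsilon)$, with constants independent of $t,m,\rho,\zeta$ and $\eta$.

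*The kernel is bounded.* The operator $K$ is symmetric with positive kernel, and $Ku\le u$ with $u>0$. Schur's test gives $\|K\|\le1$, an argument familiar from [14]. Also $D$ is a positive definite function, so the Cauchy-Schwarz inequality gives
$$|Kf(\omega)|^2\le t\|f\|^2,\qquad|Kf(\omega)-Kf(\omega')|^2\le2t\,[1-D(\omega-\omega')]\,\|f\|^2.\tag{12}$$
Taking $f=D(\omega-\cdot)$ in the first inequality yields
$$t\int D(\omega-\omega')^2\,d\nu(\omega')\le1.\tag{13}$$

*The solution is nearly linear.* Let $\Lambda=(a,b,u)$, so that $|\Lambda|^2=Q$. Differentiate (11) and use $|D'|\le2D/\sqrt{\omega^2+m^2}$. Cauchy-Schwarz, (13) and (6) give
$$|\Lambda'-(1,0,0)|\le2\Big(t\!\int D^2d\nu\Big)^{1/2}\Big(t\!\int\frac{\rho\,d\omega'}{(\omega-\omega')^2+m^2}\Big)^{1/2}\le2\sqrt\epsilon .$$
Thus $a$ has a unique zero $\omega_0$. Let $b_0,u_0$ be the values of $b,u$ there, and define
$$v^2=b_0^2+u_0^2,\qquad\Lambda_0=(\omega-\omega_0,b_0,u_0),\qquad Q_0=|\Lambda_0|^2,\qquad D_0=D(\omega-\omega_0).$$
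Then $|\Lambda-\Lambda_0|\le2\sqrt\epsilon\,|\omega-\omega_0|$, so $Q\simeq Q_0$. It follows from (6) that
$$t\int(1-D_0)\,d\nu=O(\epsilon).\tag{14}$$
Define $I=t\int d\nu$ and $P=\int v\rho\,d\omega/Q_0$. Note that $P/\pi$ is the Poisson average of $\rho$ at $\omega_0+iv$. From $Q\simeq Q_0$, (13) and (14),
$$vI\simeq tP,\qquad I\le1+O(\epsilon).\tag{15}$$

*The equations close on $b_0,u_0,\omega_0$.* Let $f$ be $b$ or $u$, with value $f_0$ at $\omega_0$. Equation (11), the second inequality in (12), and (14) give $\|f-f_0\|=O(\sqrt\epsilon)\|f\|$. Hence
$$t\int f\,d\nu\simeq If_0,\qquad Kf(\omega_0)=f_0\,[I+O(\sqrt\epsilon)].$$
Evaluating (11) at $\omega_0$ now gives
$$x\simeq b_0(1+I),\qquad t\,\partial_xF_\eta\simeq Ib_0,\tag{16}$$
$$\eta=u_0[1-I+O(\sqrt\epsilon)],\qquad t\,\partial_\eta F_\eta\simeq Iu_0.\tag{17}$$
Next, $t\int D_0\sqrt Q\,d\nu\le\sqrt I\,\gamma$ by Cauchy-Schwarz and (6). In addition,
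$$\Big|\frac\Lambda Q-\frac{\Lambda_0}{Q_0}\Big|=\frac{|\Lambda-\Lambda_0|}{\sqrt{QQ_0}}\le\frac{2\sqrt\epsilon}{\sqrt Q}.$$
Using these in (11) at $\omega_0$, we find
$$|y-\omega_0|=O(\gamma),\qquad v\le|x|+\eta+O(\gamma),\tag{18}$$
$$y=\omega_0+t\int\frac{D_0\,(\omega-\omega_0)}{Q_0}\,\rho\,d\omega+O(m\epsilon).\tag{19}$$

As $\lambda\to0$, any sequence of points has a subsequence of one of two kinds.

- *Saturated:* $I\to1$. To leading order, (15) and (16) give
$$\partial_xF_\eta=\frac x{2t},\qquad v=tP,\qquad|x|\le2tP.\tag{20}$$
- *Unsaturated:* $I$ stays below a constant less than one. Then (17) gives $u_0=O(\eta)$. At $\eta\to0$ we have $v=|b_0|$, and to leading order
$$\partial_xF_*=P\,\mathrm{sgn}\,x,\qquad|x|=v+tP\ge2tP.\tag{21}$$

In either case $\partial_xF_\eta=O(|x|/t)$.

This one component of the field determines the density $\mu$. Indeed $2\pi\,\partial_x\mu=\Delta(\partial_xF)$, and a finite measure is fixed by its $x$ derivative. In the variables $x/w$ and $y/\ell$, the Laplacian becomes proportional to $\partial_1^2+(w/\ell)^2\partial_2^2$. So convergence of $\ell\,\partial_xF$ implies convergence of $\mu$, provided that $w/\ell$ converges or $\mu$ is independent of $y$.

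### 2.4 Low temperature phase

Throughout the confined phase $\rho=1/2\pi$, so $P=1/2$ exactly. Equations (20) and (21) become
$$\partial_xF_*=\mathrm{sgn}\,x\ \min\Big\{\frac{|x|}{2t},\frac12\Big\}+o(1).$$
Centre symmetry makes the ensemble averaged density independent of $y$. It is therefore $1/4\pi t$ on the band $|x|\le t$. This is (3), and it holds uniformly as $T\to0$, when $t$ can be arbitrarily large. In the coordinate $z$ the half-width is $\beta\lambda/4\pi^2R$, the value found in [3].

There is an exact reason for this agreement. Let $\lambda\to0$ at fixed $t$ and $N$, so that $m\to\infty$. The action becomes $(N/2t)\oint\mathrm{tr}X^2$, and $A_0$ has a flat measure. In triangular gauge $\mathcal A^V$ is then an arbitrary upper triangular matrix, whose off-diagonal entries decouple. Equation (8) leaves the joint eigenvalue law
$$\prod_{p<q}|\sinh z_{pq}|^2\ \exp\Big[-\frac{N\pi^2R}{\beta\lambda}\sum_p(z_p+\bar z_p)^2\Big].$$
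This is precisely the low temperature gas of [3]. It belongs to the class of bi-invariant ensembles treated in [15].

### 2.5 Deconfinement transition and high temperature limit

Now let $TR$ be bounded below, with $\lambda T^2R^2\to0$. The density $\rho$ is continuous, has height $O(1/\ell)$, and varies on the scale $\ell$. Here $t/\ell^2\to0$ and $\gamma=O(\sqrt t)$, so both $w$ and $\gamma$ are $o(\ell)$.

For $x=O(w)$ and small $\eta$, equation (18) gives $P=\pi\rho(y)+o(1/\ell)$. The same holds at every saturated point for any $\eta$, since there $v=tP=O(w)$. Equations (20) and (21) give
$$\partial_xF_*=\mathrm{sgn}\,x\ \min\Big\{\frac{|x|}{2t},\ \pi\rho(y)\Big\}+o(1/\ell).\tag{22}$$
Since $w/\ell\to0$, the density is the $x$ derivative of (22) divided by $2\pi$. This is (3).

We can now follow the transition. At $T_H$ the free theory has the family of saddles $\rho=(1+2\rho_1\cos\theta)/2\pi$, with $0\le\rho_1\le\frac12$ [2]. The corresponding region is
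$$|x|\le t\,(1+2\rho_1\cos y).\tag{23}$$
The band forms a neck of half-width $t(1-2\rho_1)$ at $y=\pi$. At $\rho_1=\frac12$ the neck closes tangentially, as $|x|\le t(y-\pi)^2/2$. Beyond this point $\rho$ is gapped and the region is a droplet. The band thus breaks when the Polyakov loop develops its gap, while the density inside stays at $1/4\pi t$. The order of the transition decides which of these saddles are visited, but does not affect their shapes.

It remains to treat $\lambda T^2R^2$ bounded below. The ratio $t/t_A=4\lambda T^2R^2/(1+2\lambda T^2R^2)$ is then of order one, and $w\sim\ell\sim\sqrt t$. Since $m/\sqrt t\to\infty$ and $m\epsilon=o(\sqrt t)$, we may set $D_0=1$ in (19) and drop its error term. The periodic images of the semicircle are negligible on this scale.

For $x\neq0$, equation (16) keeps $v$ away from zero. Let $g=g_1-ig_2$ be the resolvent of the semicircle at $\omega_0+iv$. Then
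$$\omega_0+iv=\frac1g+t_Ag,\qquad P=g_2,\qquad I=\frac t{|g|^{-2}-t_A},\qquad y=\omega_0-tg_1 .$$
At saturated points $|g|^{-2}=t+t_A$. This gives $y=2t_Ag_1$ and $|x|\le2tg_2$, so these points lie in the ellipse (4). At unsaturated points (21) gives
$$y+i|x|=\frac1g+(t_A-t)g,\qquad|g|^{-2}\ge t+t_A .$$
This Joukowski map is one to one on the stated disc and takes it to the exterior of the ellipse.

Consider the vector field equal to $(x/2t,\,y/2t_A)$ inside the ellipse and to $(g_2\,\mathrm{sgn}\,x,\ g_1)$ outside. It is continuous, curl free and decaying. Its divergence is $(1/t+1/t_A)/2$ inside and zero outside, and its $x$ component is $\partial_xF_*$. This establishes (4).

The axes and density agree with the high temperature solution of [3]. They also agree with the elliptic law [16], which is what one obtains by keeping only the static modes of $\Phi+iA_0$.

### 2.6 Removing the regulator

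For a non-normal matrix the limits $N\to\infty$ and $\eta\to0$ need not commute. We now use the exact Coulomb law (8) to close this gap.

Let $\mu$ be any large $N$ limit point of the actual eigenvalue distribution, with potential $F$. Write the region (3) or (4) as $|x|\le h(y)$, with $h=0$ outside its range in $y$. Fix a small $\kappa>0$, and let
$$\Omega=\{|x|>h(y)+\kappa w\}.$$

*Upper bound.* Equation (10) gives $F\le F_*$. Equality holds for $|x|>\sup_s\|X\|$, where $H^{-1}$ is bounded uniformly in $N$.

For small $\lambda$, sections 2.4 and 2.5 show that all points of $\Omega$ are unsaturated for every $\eta$. Hence $\partial_\eta F_\eta=O(\eta)$ there, by (17). If $dn(r)$ is the limiting distribution of singular values of $H$, this says that $\int dn/r^2$ is locally bounded. Now
$$0\le\Delta F_\eta=\lim_{N\to\infty}\frac{2\eta^2}N\mathrm{Tr}\,\frac1{H^\dagger H+\eta^2}\,\frac1{HH^\dagger+\eta^2}\le\int\frac{2\eta^2\,dn}{(r^2+\eta^2)^2},$$
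and the right side tends to zero by dominated convergence. So $F_*$ is harmonic in $\Omega$.

The difference $F_*-F$ is then nonnegative and superharmonic in $\Omega$, and it vanishes at large $|x|$. By the minimum principle $F=F_*$ on $\Omega$. In particular $\mu$ has no mass there.

*Lower bound.* Condition on all coordinates in (8) except $x_1$, and write the conditional density as $e^{-N\varphi(x_1)}$. Let $J$ be either of the two intervals
$$h(y_1)+2\kappa w\le\pm x'\le h(y_1)+3\kappa w ,$$
and let $\bar\varphi$ be the average of $\varphi$ over $J$. Jensen's inequality gives $\int e^{-N\varphi}\ge|J|e^{-N\bar\varphi}$. So for any $\delta_0>0$, the probability that $x_1=O(\gamma)$ and $\varphi(x_1)>\bar\varphi+\delta_0$ is $O(e^{-N\delta_0})$. The ordering of eigenvalues was arbitrary. With probability tending to one, the bound $\varphi(x_1)\le\bar\varphi+\delta_0$ therefore holds for all $N$ choices of the first eigenvalue.

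Insert (8) and (9), and let $N\to\infty$ and then $\delta_0\to0$. The logarithmic kernel is upper semicontinuous, and its average over $J$ is continuous. Thus at every $\zeta=x+iy$ in the support of $\mu$,
$$F(\zeta)-\frac{x^2}{4t}\ \ge\ \frac1{|J|}\int_Jdx'\Big[F(x'+iy)-\frac{x'^2}{4t}\Big]-O(\sqrt\epsilon)\frac{w^2}t.\tag{24}$$
Choose $J$ on the same side as $x$. It lies in $\Omega$, so $F=F_*$ on it.

Now integrate $\partial_xF_*-x/2t$ from $x$ to $x'$. By (20) the integrand is $o(w/t)$ inside the region. On the remaining length $O(\kappa w)$ it is $O(w/t)$. Combining this with (24),
$$0\le F_*-F\le[C\kappa+o(1)]\,\frac{w^2}t\tag{25}$$
on the support of $\mu$, for a constant $C$.

The principle of domination [17, Theorem II.3.2] extends this to all $\zeta$. It states that if two compactly supported probability measures in the plane have potentials $F=\int\log|\cdot|\,d\mu$ and $F_*$, if $\mu$ has finite energy, and if $F_*-F\le c$ holds $\mu$-almost everywhere, then it holds everywhere. We apply it in the plane of $e^\zeta$, where the planar potentials are $F+x/2$ and $F_*+x/2$. The energy of $\mu$ is finite by (25), because $F_*$ is bounded below.

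Since $\kappa$ is arbitrary and $t=w\ell$, the difference $(\ell/w)(F_*-F)$ tends to zero uniformly. This is the rescaled potential whose Laplacian gives the rescaled density. Equations (3) and (4) therefore hold for the actual eigenvalues of $W$.

## 3 Discussion

We have shown that the Coulomb gas describes the Polyakov-Maldacena loop in the thermal state itself, with no commuting ansatz, and we have solved it at all perturbative temperatures. The band and ellipse of [3] are the two ends of this solution, and (23) is the transition between them.

The result is compatible with the fluctuating matrices of [5]. At $TR\sim1$ the eigenvalues of $X$ spread over a range $\sqrt\lambda$, while the real parts of the $\zeta_p$ spread over a range $\lambda$. Almost all of $\mathrm{tr}X^2$ resides in the triangular part of the connection. The choice of a direction in $\mathbb R^6$ belongs to the observable, so no breaking of $SO(6)$ is involved.

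The result differs from that of the best commuting saddle. For $\lambda T^2R^2\ll1$, the $S^5$ of [4] has radius $r=(4096/945)\,t\rho(y)$. It projects to a profile proportional to $(r^2-x^2)^{3/2}$, with mean square $r^2/6\approx3.1\,t^2\rho^2$. The thermal profile (3) is flat, with mean square $(4\pi^2/3)\,t^2\rho^2\approx13.2\,t^2\rho^2$.

Our derivation uses the leading order measure (5), and we have not computed higher loops. By power counting, a commutator squared vertex changes (9) by $N\delta\,O(\gamma^3)/tm^2$, the same order as the $c_3$ term bounded above. We have also kept only the homogeneous modes in the loop, as in [3, 4]. The spectrum of the fully local loop, which needs renormalisation, remains open. The Jacobian in (8) does not depend on the action, so it may also be of use at strong coupling.

## References

[1] B. Sundborg, hep-th/9908001.

[2] O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, hep-th/0310285.

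[3] S. A. Hartnoll and S. P. Kumar, hep-th/0610103.

[4] U. Gürsoy, S. A. Hartnoll, T. J. Hollowood and S. P. Kumar, hep-th/0703100.

[5] O. Aharony and S. A. Hartnoll, arXiv:0706.2861.

[6] J. Ginibre, J. Math. Phys. 6 (1965) 440.

[7] Y. V. Fyodorov and B. A. Khoruzhenko, Phys. Rev. Lett. 83 (1999) 65.

[8] K. Okuyama and G. W. Semenoff, hep-th/0604209.

[9] R. Lohmayer, H. Neuberger and T. Wettig, arXiv:0810.1058.

[10] B. C. Hall and C.-W. Ho, arXiv:2006.07168 and arXiv:2104.07859. The first builds on work of Janik, Nowak, Papp, Wambach and Zahed, and of Jarosz and Nowak.

[11] T. Brailovskaya, N. A. Cook, T. Kemp and F. Parraud, arXiv:2511.10535.

[12] J. Feinberg and A. Zee, Nucl. Phys. B 504 (1997) 579.

[13] D. Shlyakhtenko, Int. Math. Res. Not. (1996) 1013.

[14] O. Ajanki, L. Erdős and T. Krüger, arXiv:1506.05095.

[15] M. Kieburg and H. Kösters, arXiv:1601.02586.

[16] H.-J. Sommers, A. Crisanti, H. Sompolinsky and Y. Stein, Phys. Rev. Lett. 60 (1988) 1895.

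[17] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997).
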